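\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\de}{\mathrm{d}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\intc}{\int_\Gamma}
\newcommand{\eps}{\varepsilon}

\title{Dirac corner structures and the integrability conjecture for gravitational surface charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It has been conjectured that, in the absence of genuine flux, surface charges can always be made integrable by a field-dependent redefinition of the symmetry parameters, called a change of slicing. In this paper, the conjecture is disproved by means of the Dirac corner structure of three-dimensional gravity. For every cosmological constant, flux-free boundary conditions are given for which no slicing, local or not, is integrable on any open set of solutions. A second example shows that local slicings do not suffice even if an arbitrary local corner term is added to the symplectic form. The two results are sharp: for all boundary conditions parametrized by free functions, a local corner term and a non-local slicing together restore integrability near every point of an open dense set.
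\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

In a gauge theory on a manifold with boundary, the gauge transformations that preserve the boundary conditions carry charges supported on a codimension-two corner. The Hamiltonian formalism provides only the variation of such a charge, which is a one-form on the space of solutions. The charge exists as a function when this one-form is exact, and in gravity it often is not. One cause is radiation crossing the boundary. Another is a poor choice of \emph{slicing}, that is, of the way in which the symmetries of different solutions are identified with each other. Barnich and Comp\`ere \cite{BC08} formulated the search for a good slicing as a Pfaff problem.

Adami, Sheikh-Jabbari, Taghiloo, Yavartanoo and Zwikel conjectured that there is no third cause: when no propagating degree of freedom crosses the boundary, some slicing makes all the charges integrable \cite{ASTYZ20}. See also \cite[Section 1]{ASTYZ21} and \cite[Section 1.2]{RZ21} for the statement. In particular, this \emph{integrability conjecture} predicts that integrable slicings always exist in three-dimensional Einstein gravity. It has been confirmed for a number of phase spaces at null, causal and asymptotic boundaries \cite{ASTYZ20,RZ21,GRZ22,AMSTY22}. In \cite{ASTYZ21,GGZ21} it was found that one may also have to add a corner term to the symplectic potential, which leads to a weaker form of the conjecture. More recently, \cite{GSTV26} proposed a general criterion based on the Frobenius theorem on the space of solutions, in which genuine flux is identified with the failure of the Frobenius condition. To our knowledge, neither a general proof nor a counterexample was available.

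Our approach is borrowed from the work of Cattaneo, Fila-Robattino and Tecchiolli on four-dimensional Palatini--Cartan gravity \cite{CFT26}. There, the vector field generated by a constraint and its residual corner one-form are treated as a single section of $T\oplus T^*$. These sections span an isotropic and involutive distribution, whose reduction along the common kernel of the one-forms is a Poisson structure. We apply the same construction after boundary conditions have been imposed. Integrable charges are then first integrals of the kernel, and the conjecture becomes the assertion that the kernel has enough of them.

More precisely, we prove three results on three-dimensional gravity with arbitrary cosmological constant. First, the kernel may contain an \emph{elliptic} evolution equation. The Frobenius condition then holds, but no integrable slicing exists, however non-local (Theorem \ref{thm:elliptic}). This disproves the conjecture in its original form. Second, there are boundary conditions for which no combination of a local corner term and a local slicing is integrable (Theorem \ref{thm:local}). Third, if corner terms and non-local slicings are both allowed, the conjecture is true for all boundary conditions parametrized by free functions (Theorem \ref{thm:positive}).

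Some of the ingredients are known from the theory of integrable systems. For abelian currents, the evolution equation just mentioned is the Weingarten flow that appears in the non-local Hamiltonian operators of Ferapontov \cite{Fer92}; see also \cite{MN01}. The description of such operators by Dirac structures is developed in \cite{DK13}. The analytic mechanism behind our first result is Hadamard's observation that the Cauchy data of an elliptic equation cannot be prescribed freely \cite{Had23}.

\subsection*{Structure of the paper}
Section \ref{sec:background} fixes the language of Dirac structures and slicings. In Section \ref{sec:corner}, we attach a corner structure to any boundary condition of three-dimensional gravity and list the four readings of the conjecture.

Section \ref{sec:elliptic} deals with boundary conditions that confine the corner connection $A$ to a submanifold of the gauge algebra. A suitable normal field $n$ produces the element
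\[
X(A)=\partial_x n(A)+[A,n(A)]
\]
of the kernel. We show that its ellipticity obstructs integrability, and we give explicit examples, one of which consists of asymptotically locally anti-de Sitter metrics.

Section \ref{sec:terms} contains the two results on corner terms. Some facts on ordinary differential operators and the proof of the existence theorem are collected in the appendices.

\section{Geometrical background}\label{sec:background}

\subsection{Spaces of corner fields}
The corner is $\Gamma=\R/2\pi\mathbb Z$, with coordinate $x$, and a prime denotes $\partial_x$. A space of corner fields is an open subset $F\subset C^\infty(\Gamma,N)$, where $N$ is a finite-dimensional manifold. The spaces $T_uF$ and $T^*_uF$ consist of the smooth sections of $u^*TN$ and $u^*T^*N$, paired by integration. An object on $F$ is smooth if it is smooth along all finite-dimensional smooth families. We write $\delta$ for the differential on $F$ and $D_v$ for the derivative along $v$.

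A \emph{local function} $f[u]$ is a smooth function of $x$ and of a finite jet of $u$ at $x$. Its linearization $Df\colon v\mapsto D_vf$ is a differential operator. A \emph{local operator} is a differential operator whose coefficients are local functions. A star denotes the formal adjoint.

\subsection{Dirac structures and slicings}
The bundle $TF\oplus T^*F$ carries the pairing $\iota_v\theta'+\iota_{v'}\theta$ and the Dorfman bracket
\[
[v+\theta,v'+\theta']=[v,v']+\mathrm L_v\theta'-\iota_{v'}\delta\theta .
\]
As in \cite{CFT26}, an isotropic and involutive distribution is called a pre-Dirac structure. It is a Dirac structure if it coincides with its orthogonal \cite{Cou90}.

Suppose that each $u\in F$ comes with a vector space $R_u$ of \emph{residual symmetries}, and that each $z\in R_u$ determines linearly a vector $v(z)\in T_uF$ and a \emph{charge variation} $\beta(z)\in T_u^*F$. We set
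\[
\mathcal D_u\coloneqq\{v(z)+\beta(z)\mid z\in R_u\},\qquad
K_u\coloneqq\{v(z)\mid z\in R_u,\ \beta(z)=0\},
\]
and call $K$ the \emph{kernel}. A \emph{charge one-form} on an open set $U\subset F$ is a one-form $\beta(z)$, where $z$ is a smooth section of $R$ over $U$. If $\mathcal D$ is isotropic, then
\begin{equation}\label{eq:ann}
\beta(R_u)\subset K_u^\circ ,
\end{equation}
where $K_u^\circ\subset T_u^*F$ is the annihilator. Thus every integrable charge is a first integral of $K$.

\begin{definition}\label{def:slicing}
A \emph{slicing} over a non-empty open set $U\subset F$ is a vector space $E$ together with linear maps $\sigma_u\colon E\to R_u$, $u\in U$, such that $\sigma(\eta)$ is a smooth section for each $\eta\in E$ and $\beta(\sigma_u(E))=\beta(R_u)$ for each $u$. It is \emph{integrable} if all the one-forms $\beta(\sigma(\eta))$ are closed.
\end{definition}

\begin{remark}
The elements of $E$ are the parameters that are declared to be field-independent. In \cite[Section 1.2]{RZ21} the maps $\sigma_u$ are bijective and the one-forms are exact. We ask for less, which makes the negative results stronger. The slicings of Theorem \ref{thm:positive} have both properties.
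\end{remark}

\begin{remark}
Let $F$ be replaced by a finite-dimensional manifold, and let $\mathcal D$ be a Dirac structure whose kernel has constant rank. Then \eqref{eq:ann} is an equality and $K$ is involutive, so the charge variations are locally spanned by exact forms by the Frobenius theorem; see \cite{Cou90} and \cite[Section 2.2]{BW18}. The obstructions found below are therefore specific to field theory.
\end{remark}

\section{Dirac corner structures in three-dimensional gravity}\label{sec:corner}

\subsection{The Chern--Simons formulation}
Let $\g$ be a finite-dimensional Lie algebra with a non-degenerate invariant symmetric form $\langle\cdot,\cdot\rangle$. Three-dimensional Palatini--Cartan gravity with cosmological constant $\Lambda$ is the Chern--Simons theory of $\mathbb A=e^aP_a+\omega^aJ_a$ \cite{AT86,Wit88}, for the Lie algebra $\g_\Lambda$ defined by
\[
[J_a,J_b]=\epsilon_{abc}J^c,\qquad [J_a,P_b]=\epsilon_{abc}P^c,\qquad [P_a,P_b]=-\Lambda\epsilon_{abc}J^c .
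\]
The only non-zero pairings are $\langle J_a,P_b\rangle=\operatorname{diag}(-1,1,1)_{ab}$, with $a,b=0,1,2$. For $\g$-valued functions on $\Gamma$ we write
\[
(f,h)\coloneqq\intc\langle f,h\rangle\,\de x,\qquad \partial_Af\coloneqq f'+[A,f].
\]
The operator $\partial_A$ is skew-adjoint.

On a Cauchy surface $\Sigma$ with boundary $\Gamma$, the constraint $\int_\Sigma\langle\eps,F_{\mathbb A}\rangle$ generates the gauge transformation with parameter $\eps$. Its variation leaves the corner one-form $(\eps,\delta A)$, where $A\,\de x$ is the restriction of $\mathbb A$ to $\Gamma$. Up to a constant factor, this is the usual variation of the surface charge.

\subsection{The corner structure of a boundary condition}

\begin{definition}\label{def:bc}
A \emph{boundary condition} is a space of corner fields $F$ together with a $\g$-valued local function $A=A[u]$. A \emph{corner term} is a closed two-form $B(v,w)=\intc(B_uv)\cdot w\,\de x$ on $F$, where $B_u$ is a skew-adjoint local operator. The residual symmetries and their charge variations are
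\begin{align*}
R_u&\coloneqq\{(v,\eps)\in T_uF\times C^\infty(\Gamma,\g)\mid D_vA=\partial_A\eps\},\\
\beta(v,\eps)&\coloneqq(\eps,\delta A)+\iota_vB .
\end{align*}
\end{definition}

Adding a local one-form $Y$ to the symplectic potential at the corner produces $B=\delta Y$. The standard charges correspond to $B=0$.

\begin{remark}\label{rem:flux}
Every such datum is realized by a closed system. In coordinates $(t,\rho,x)$ near the boundary, fix a group-valued function $b(t,\rho)$ and require
\[
\mathbb A=b^{-1}\de b+b^{-1}A[u]\,b\,\de x,\qquad \partial_tu=\partial_\rho u=0 .
\]
These connections are flat, and the gauge parameters preserving their form are the $b^{-1}\eps b$ with $(v,\eps)\in R_u$. Since $\delta\mathbb A$ is proportional to $\de x$, the symplectic flux $\langle\delta\mathbb A\wedge\delta\mathbb A\rangle$ through the boundary vanishes identically. The charge variations are finite and independent of $t$. For $b=\exp(tP_0+\rho P_1)$, the coframe is non-degenerate near the corner $t=\rho=0$ whenever the $P_2$-component of $A$ has no zeros.
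\end{remark}

\begin{proposition}\label{prop:dirac}
For every boundary condition and every corner term, $\mathcal D$ is a pre-Dirac structure. More precisely, the sections $z_i=(v_i,\eps_i)$ of $R$ form a Lie algebra under
\begin{equation}\label{eq:bracket}
[z_1,z_2]\coloneqq\bigl([v_1,v_2],\ D_{v_1}\eps_2-D_{v_2}\eps_1+[\eps_1,\eps_2]\bigr),
\end{equation}
and
\begin{equation}\label{eq:dorfman}
\beta([z_1,z_2])=\mathrm L_{v_1}\beta(z_2)-\iota_{v_2}\delta\beta(z_1).
\end{equation}
\end{proposition}

\begin{proof}
Isotropy follows from the skew-adjointness of $\partial_A$ and $B_u$. Formula \eqref{eq:bracket}, which is the adjusted bracket of \cite{BT10}, is the bracket of a semidirect product and so satisfies the Jacobi identity. If $\eps_{12}$ is its second component, then
\[
D_{[v_1,v_2]}A=D_{v_1}(\partial_A\eps_2)-D_{v_2}(\partial_A\eps_1)=\partial_A\eps_{12},
\]
so $[z_1,z_2]$ is a section of $R$. For $B=0$ we have
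\begin{align*}
\mathrm L_{v_1}\beta(z_2)&=(D_{v_1}\eps_2,\delta A)+(\eps_2,\partial_A\delta\eps_1+[\delta A,\eps_1]),\\
\iota_{v_2}\delta\beta(z_1)&=(D_{v_2}\eps_1,\delta A)-(\delta\eps_1,\partial_A\eps_2).
\end{align*}
In the difference the terms containing $\delta\eps_1$ cancel, and $(\eps_{12},\delta A)$ remains. A closed two-form $B$ contributes $\mathrm L_{v_1}\iota_{v_2}B-\iota_{v_2}\delta\iota_{v_1}B=\iota_{[v_1,v_2]}B$.
\end{proof}

The theory has no propagating degrees of freedom, so the conjecture predicts an integrable slicing for every boundary condition. One may keep $B=0$ or allow $B$ to be chosen. One may also require the change of slicing to be local (Definition \ref{def:local}) or leave it arbitrary. Table \ref{tab} gives the answer in each case.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
 & $B=0$ & $B$ may be chosen\\
\midrule
local slicings & false (Theorem \ref{thm:local}) & false (Theorem \ref{thm:local})\\
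arbitrary slicings & false (Theorem \ref{thm:elliptic}) & true (Theorem \ref{thm:positive}, for $N=\R^m$)\\
\bottomrule
\end{tabular}
\medskip
\caption{The four readings of the conjecture in three dimensions}\label{tab}
\end{table}

\section{Elliptic boundary conditions}\label{sec:elliptic}

\subsection{Maximality and the kernel}
In this section $B=0$, and $N\subset\g$ is an embedded real-analytic submanifold of positive dimension on whose tangent spaces $\langle\cdot,\cdot\rangle$ is non-degenerate. The boundary condition is that $A$ takes values in $N$, so that $u=A$. We denote by $\top$ and $\perp$ the tangential and normal projections, and we identify $T^*F$ with $TF$. Then $\eps$ defines a residual symmetry if and only if $(\partial_A\eps)^\perp=0$, and its charge variation is $\eps^\top$.

\begin{lemma}\label{lem:max}
The space $K_A$ is finite-dimensional, $\beta(R_A)=K_A^\circ$, and $\mathcal D$ is a Dirac structure. If $A$ and $\alpha\in K_A^\circ$ are real-analytic, so is every residual symmetry with charge variation $\alpha$.
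\end{lemma}

\begin{proof}
The formula $\nabla\nu=(\partial_A\nu)^\perp$ defines a metric connection on the normal bundle along $A$. Its periodic parallel sections form a finite-dimensional space $Z_A$, and $K_A=\partial_AZ_A$. For a tangent field $\alpha$ and a normal field $\nu$, the sum $\alpha+\nu$ is residual if and only if
\begin{equation}\label{eq:nu}
\nabla\nu=-(\partial_A\alpha)^\perp .
\end{equation}
By the Fredholm alternative, \eqref{eq:nu} has a periodic solution if and only if $(\partial_A\alpha,\nu_0)=0$ for all $\nu_0\in Z_A$, that is, if and only if $\alpha\in K_A^\circ$. Its solutions are analytic when the data are.

Now let $v+\alpha$ be orthogonal to $\mathcal D_A$. Then $\alpha\in K_A^\circ$, so after subtracting an element of $\mathcal D_A$ we may assume $\alpha=0$. In this case $v$ annihilates $K_A^\circ$. Since $K_A$ is finite-dimensional, $v\in K_A$.
\end{proof}

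\begin{remark}\label{rem:frobenius}
By the lemma, $K$ is the common kernel of all charge one-forms, and it is involutive by \eqref{eq:dorfman}. The Frobenius condition is therefore satisfied by all the boundary conditions of this section.
\end{remark}

\begin{definition}
The submanifold $N$ is \emph{elliptic} if there is a real-analytic map $n\colon N\to\g$ such that, for all $a\in N$,
\[
n(a)\perp T_aN,\qquad \de n_a(T_aN)\subset T_aN,\qquad [a,n(a)]\in T_aN,
\]
and the Weingarten operator $W_a\coloneqq\de n_a$ has no real eigenvalue.
\end{definition}

The three displayed conditions are automatic for a unit normal of a hypersurface. The operator $W_a$ is self-adjoint by the symmetry of the second fundamental form, so ellipticity requires an indefinite form, as is the case in gravity. The parameter $n(A)$ is residual and has zero charge variation. Hence
\begin{equation}\label{eq:X}
X(A)\coloneqq\partial_An(A)=WA'+[A,n(A)]\in K_A .
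\end{equation}

\subsection{Non-existence of integrable slicings}

\begin{theorem}\label{thm:elliptic}
Let $N$ be elliptic and let $U\subset C^\infty(\Gamma,N)$ be open and non-empty. Then $U$ contains real-analytic loops. At each such loop $A_0$ there is a real-analytic residual symmetry whose charge variation is not the value at $A_0$ of any closed charge one-form on $U$. In particular, there is no integrable slicing over $U$.
\end{theorem}

\begin{proof}
Let $\varpi$ be a real-analytic retraction of a neighborhood of $N$ onto $N$, for instance the nearest-point projection of a Euclidean structure on $\g$. Applying $\varpi$ to partial Fourier sums shows that analytic loops are dense. Fix such a loop $A_0\in U$.

In analytic charts of $N$, the equation $\partial_sA=X(A)$ is in Cauchy--Kovalevskaya form. By uniqueness of analytic solutions and compactness of $\Gamma$, it has an analytic solution $A(s,x)$ on $(-s_0,s_0)\times\Gamma$ with $A(0)=A_0$. We shrink $s_0$ so that $A(s)\in U$ for all $s$.

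Let $\theta=(\eps^\top,\delta A)$ be a closed charge one-form on $U$, and let $\alpha(s)$ be the value of $\eps^\top$ at $A(s)$. We first derive an equation for $\alpha$. For a $\g$-valued trigonometric polynomial $w$, set $\mathcal A(s,\tau)=\varpi(A(s)+\tau w)$ and $v=\partial_\tau\mathcal A|_{\tau=0}$. Since $\theta$ is closed, and $\theta(X)=0$ by \eqref{eq:ann} and \eqref{eq:X},
\[
\partial_s\,\theta(\partial_\tau\mathcal A)=\partial_\tau\,\theta(\partial_s\mathcal A)=\partial_\tau\,\theta\bigl(\partial_s\mathcal A-X(\mathcal A)\bigr).
\]
The vector $\partial_s\mathcal A-X(\mathcal A)$ vanishes at $\tau=0$, so there the identity reads
\[
(\partial_s\alpha,v)+(\alpha,\partial_sv)=\bigl(\alpha,\partial_sv-\partial_A(Wv)-[v,n]\bigr).
\]
For each $s$, the fields $v$ obtained in this way are dense in $T_{A(s)}F$. Therefore
\begin{equation}\label{eq:adjoint}
\bigl(\partial_s\alpha+[n,\alpha]\bigr)^\top=W\bigl(\partial_x\alpha+[A,\alpha]\bigr)^\top .
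\end{equation}

Choose $x_0\in\Gamma$ and an analytic frame of $A^*TN$ over an open rectangle $\Pi$ around $(0,x_0)$. Neither depends on $\theta$. In this frame, \eqref{eq:adjoint} is a square linear system with analytic coefficients and principal symbol $\xi_s-\xi_xW$. Since $W$ has no real eigenvalue, the symbol is invertible for all real $(\xi_s,\xi_x)\neq0$. Every smooth solution of a linear elliptic system with real-analytic coefficients is real-analytic \cite{MN57}.

Let $\mathcal S$ be the Fr\'echet space of smooth solutions on $\Pi$, written in the frame. It is the union of the closed, convex and symmetric sets
\[
\mathcal S_j=\bigl\{\alpha\in\mathcal S\ \big|\ |\partial_x^l\alpha(0,x_0)|\leq j^{l+1}\,l!\ \text{ for all }l\geq0\bigr\},\qquad j\geq1 .
\]
By Baire's theorem, some $\mathcal S_j$ is a neighborhood of zero, and hence absorbing. Thus, for every closed charge one-form on $U$, the components of $\alpha(0,\cdot)$ have radius of convergence at least $1/j$ at $x_0$.

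It remains to find a charge variation that violates this bound. Let $w_0$ be the tangential projection along $A_0$ of a constant vector, chosen so that $w_0(x_0)\neq0$. Its components extend holomorphically, without common zeros, to a disc of some radius $t_0<1/j$ around $x_0$. For $0<t<t_0$, the periodic analytic field
\[
\alpha_t=\frac{w_0}{\cosh t-\cos(x-x_0)}
\]
has poles in this disc exactly at $x_0\pm it$. Take $\dim K_{A_0}+1$ distinct values of $t$. Some non-trivial linear combination of the corresponding fields lies in $K_{A_0}^\circ$. It has a pole in the disc, so its radius of convergence is less than $1/j$. By Lemma \ref{lem:max}, it is the charge variation of an analytic residual symmetry.
\end{proof}

\begin{remark}
The proof uses only analytic loops, families and parameters. The obstruction therefore persists if all fields and symmetries are required to be real-analytic.
\end{remark}

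\subsection{Examples}

\subsubsection{A Lorentz-invariant boundary condition}
Let $\g=\g_\Lambda$, with $\Lambda$ arbitrary, and write its elements as $a=(e,\omega)$. The map $\mathsf j(e,\omega)=(\omega,-e)$ is self-adjoint and satisfies $\mathsf j^2=-1$. For $(c_1,c_2)\neq(0,0)$, let $N$ be defined by $\langle a,a\rangle=c_1$ and $\langle a,\mathsf ja\rangle=c_2$. In terms of the components of the fields along the corner, the boundary condition is
\begin{equation}\label{eq:quadric}
2\,e_x\cdot\omega_x=c_1,\qquad \omega_x\cdot\omega_x-e_x\cdot e_x=c_2 .
\end{equation}
The normal space at $a$ is spanned by $a$ and $\mathsf ja$, whose Gram determinant is $-(c_1^2+c_2^2)\neq0$. Hence $N$ is a non-degenerate analytic submanifold of dimension four, and $T_aN$ is $\mathsf j$-invariant. Take $n(a)=\mathsf ja$. By invariance of the form, $[a,\mathsf ja]$ is orthogonal to $a$ and $\mathsf ja$, and $W=\mathsf j$ has no real eigenvalue. Thus $N$ is elliptic. By Remark \ref{rem:flux} and Theorem \ref{thm:elliptic}, the conditions \eqref{eq:quadric} are a counterexample to the conjecture for every $\Lambda$.

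\subsubsection{An asymptotically anti-de Sitter boundary condition}\label{sec:ads}
Consider $\mathfrak{sl}(2,\R)$ with $\langle a,b\rangle=\frac12\operatorname{tr}(ab)$, and the helicoid
\[
A=wH+rT(w),\qquad r>0,\qquad
H=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
T(w)=\begin{pmatrix}0&e^w\\-e^{-w}&0\end{pmatrix}.
\]
The matrices $H$, $T$ and $\dot T=\de T/\de w$ are orthogonal, with squares $1$, $-1$ and $1$. The induced metric is $-\de r^2+(1+r^2)\de w^2$, and a unit normal is $n=(1+r^2)^{-1/2}(\dot T-rH)$. Differentiating, we find
\[
W\partial_w=(1+r^2)^{-1/2}\partial_r,\qquad W\partial_r=-(1+r^2)^{-3/2}\partial_w .
\]
Hence $W^2=-(1+r^2)^{-2}$, and the helicoid is elliptic. The kernel is spanned by \eqref{eq:X}, whose components are
\[
X_r=\frac{w'+2w}{(1+r^2)^{1/2}},\qquad X_w=\frac{2r(1+r^2)-r'}{(1+r^2)^{3/2}} .
\]
Since $X_w>0$ at a maximum of $r$, the kernel has rank one at every loop.

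For $\Lambda=-1$, the Lie algebra $\g_\Lambda$ is the sum of two copies of $\mathfrak{sl}(2,\R)$ with opposite forms. Set $x^\pm=x\pm t$ and $b=e^{\rho H/2}$. Within the general framework of \cite{GR16}, we impose the helicoid on the first copy and the Brown--Henneaux conditions \cite{BH86} on the second:
\[
\mathbb A^+=b^{-1}\de b+b^{-1}Ab\,\de x^+,\qquad
\mathbb A^-=b\,\de b^{-1}+b\begin{pmatrix}0&1\\ \mathcal L&0\end{pmatrix}b^{-1}\de x^- .
\]
The solutions are parametrized by periodic functions $r(x^+)>0$, $w(x^+)$ and $\mathcal L(x^-)$. The metric $\frac12\operatorname{tr}(\mathbb A^+-\mathbb A^-)^2$ is
\[
(\de\rho+w\,\de x^+)^2+\bigl(e^\rho\de x^--re^{w-\rho}\de x^+\bigr)\bigl(re^{\rho-w}\de x^++\mathcal Le^{-\rho}\de x^-\bigr).
\]
It is Lorentzian for large $\rho$, with conformal boundary $re^{-w}\de x^+\de x^-$. The symplectic flux vanishes because $\delta\mathbb A^\pm$ is proportional to $\de x^\pm$, and the charge variations are finite and conserved.

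The residual symmetries and their charges split over the two copies. An integrable slicing over an open set of these solutions would therefore restrict, at fixed $\mathcal L$, to one for the helicoid. By Theorem \ref{thm:elliptic}, none exists.

\section{Corner terms}\label{sec:terms}

A corner term acts on $\mathcal D$ as a $B$-transformation, and it changes the kernel. It may thus remove the obstruction of the previous section, and a different argument is needed.

\subsection{Local slicings}

\begin{definition}\label{def:local}
Suppose that the residual symmetries are parametrized bijectively by a list of free functions on $\Gamma$, through local operators in both directions. A \emph{local slicing} is one obtained from this parametrization by a square matrix of local operators whose inverse is again a matrix of local operators.
\end{definition}

Let $\Lambda$ be arbitrary, and let $\mathfrak t\subset\g_\Lambda$ be the abelian subalgebra with basis $(P_2,J_2)$, which we identify with $\R^2$. Connections with values in $\mathfrak t$ appear in the near-horizon boundary conditions of \cite{ADG16}. We confine them to a circle. Set
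\[
m(u)=(\cos u,\sin u),\qquad \tau(u)=(-\sin u,\cos u),
\]
fix $\kappa>1+3\sqrt{|\Lambda|}$, and define
\begin{equation}\label{eq:circle}
A[u]=(2,\kappa)+m(u),\qquad F=\{u\in C^\infty(\Gamma,\R/2\pi\mathbb Z)\mid u'>0\}.
\end{equation}

\begin{lemma}\label{lem:circle}
The residual symmetries of \eqref{eq:circle} are parametrized bijectively by one function $\chi\in C^\infty(\Gamma)$, through
\[
\eps=\chi\,m+\frac{\chi'}{u'}\,\tau,\qquad v=V\chi\coloneqq\Bigl(\frac{\chi'}{u'}\Bigr)'+u'\chi .
\]
The charge variation is $\intc(M\chi)\,\delta u\,\de x$, where
\begin{equation}\label{eq:M}
M=\cos2u-\frac{\sin2u}{u'}\,\partial_x+B_uV .
\end{equation}
\end{lemma}

\begin{proof}
The component of $\eps$ in $\mathfrak t^\perp$ is annihilated by $\partial_A$. The eigenvalues of $\operatorname{ad}(yP_2+y'J_2)$ on $\mathfrak t^\perp$ are $\pm y'\pm\sqrt{-\Lambda}\,y$. For $(y,y')=\intc A\,\de x$ they have non-zero real part, by the choice of $\kappa$. Hence this component vanishes by periodicity. Writing $\eps=\chi m+\psi\tau$, the equation $\eps'=v\tau$ becomes $\chi'=u'\psi$ and $v=\psi'+u'\chi$. Finally, $\langle m,\tau\rangle=\cos2u$ and $\langle\tau,\tau\rangle=-\sin2u$.
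\end{proof}

A scalar differential operator with a differential inverse has order zero. The local slicings of \eqref{eq:circle} are therefore given by $\chi=S\eta$, where $S$ is a nowhere vanishing local function and $\eta\in C^\infty(\Gamma)$ is field-independent.

\begin{theorem}\label{thm:local}
For the boundary condition \eqref{eq:circle}, with any corner term $B$, no local slicing over a non-empty open set is integrable.
\end{theorem}

\begin{proof}
Suppose that the slicing $\chi=S\eta$ is integrable over $U$. For a possibly field-dependent function $f$, let $z(f)$ be the residual symmetry with $\chi=Sf$. Set $G=VS$ and $C=(MS)^*$. Then $z(f)$ has vector part $Gf$, and
\[
\beta(z(f))(w)=\intc f\,Cw\,\de x .
\]

\emph{Step 1: operator identities.} Isotropy gives
\begin{equation}\label{eq:skew}
CG=-G^*C^* .
\end{equation}
For field-independent $\eta$ and $\zeta$, formula \eqref{eq:bracket} gives $[z(\eta),z(\zeta)]=z(\gamma(\eta,\zeta))$, where $\gamma$ is a skew bidifferential operator with local coefficients. For field-dependent arguments, the chain rule yields
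\begin{equation}\label{eq:leibniz}
[z(f),z(h)]=z\bigl(\gamma(f,h)+D_{Gf}h-D_{Gh}f\bigr).
\end{equation}
Put $a_1=S^{-1}\cos u$ and $a_2=S^{-1}\sin u$. Then $z(a_1)=(0,P_2)$ and $z(a_2)=(0,J_2)$. These two sections are central for \eqref{eq:bracket}, so \eqref{eq:leibniz} gives
\begin{equation}\label{eq:T}
Ga_i=0,\qquad \gamma(a_i,\eta)=T_i\eta,\qquad\text{where } T_i\coloneqq Da_i\circ G .
\end{equation}

Since $\beta(z(\eta))$ is closed for every field-independent $\eta$, any local function $f$ satisfies
\[
\delta\beta(z(f))(v,w)=\intc\bigl(D_vf\;Cw-D_wf\;Cv\bigr)\de x .
\]
Therefore
\begin{equation}\label{eq:closed}
(Df)^*C=C^*Df\qquad\text{whenever $\beta(z(f))$ is closed.}
\end{equation}
This applies to $f=a_1$ and $f=a_2$, whose charge one-forms are $\delta(P_2,A)$ and $\delta(J_2,A)$. By \eqref{eq:dorfman}, it also applies to $f=\gamma(\eta,\zeta)$. All these are identities between differential operators, so they can be applied to functions defined only on an interval.

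\emph{Step 2: a quadratic space of odd dimension.} Fix $u\in U$. Choose an interval $I\subset\Gamma$ on which $\sin2u\neq0$, and on which $B_u$ either vanishes or has constant order and nowhere vanishing leading coefficient. A non-zero skew-adjoint scalar operator has odd order. In both cases, \eqref{eq:M} shows that $C$ has odd order $d$ on $I$, with nowhere vanishing leading coefficient. From now on, all kernels are taken in $C^\infty(I)$. The spaces $Z\coloneqq\ker C^*$ and $\ker C$ have dimension $d$.

By \eqref{eq:skew}, $G$ maps $Z$ into $\ker C$. The kernel of the second-order operator $G$ is spanned by $a_1$ and $a_2$, and $C^*a_1=\cos u$ and $C^*a_2=-\sin u$ are linearly independent on $I$. Hence $G\colon Z\to\ker C$ is injective, and so it is an isomorphism. With the notation of Lemma \ref{lem:concomitant},
\[
g(\eta,\zeta)\coloneqq[G\eta,\zeta]_C=[\eta,\zeta]_{CG},\qquad\eta,\zeta\in Z,
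\]
is a non-degenerate bilinear form on $Z$. It is symmetric because $CG$ is skew-adjoint.

By \eqref{eq:closed}, $Da_i$ maps $\ker C$ into $Z$, so $T_i$ preserves $Z$. Lemma \ref{lem:concomitant} also gives
\[
g(\eta,T_i\zeta)=[G\eta,G\zeta]_{(Da_i)^*C}.
\]
The operator $(Da_i)^*C$ is self-adjoint by \eqref{eq:closed}, so this expression is skew in $\eta$ and $\zeta$. Thus $T_1,T_2\in\mathfrak{so}(Z,g)$.

\emph{Step 3: $T_1$ and $T_2$ commute on $Z$.} Let $v\in\ker C$. By \eqref{eq:closed}, $(D_v\gamma)(\eta,\zeta)\in Z$ for all $\eta$ and $\zeta$. If $\eta$ has compact support in $I$, this is a compactly supported solution of a regular linear ordinary differential equation, so it vanishes. Since $D_v\gamma$ is a bidifferential operator, it follows that
\begin{equation}\label{eq:Dgamma}
D_v\gamma=0\quad\text{on $I$, for all } v\in\ker C .
\end{equation}
By \eqref{eq:leibniz}, the Jacobi identity for three field-independent parameters reads
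\[
\sum_{\mathrm{cyclic}}\Bigl(\gamma(\gamma(\eta,\zeta),\xi)-(D_{G\xi}\gamma)(\eta,\zeta)\Bigr)=0 .
\]
We evaluate it at $u$, with $\eta=a_1[u]$, $\zeta=a_2[u]$ and $\xi\in Z$. The three derivative terms vanish by \eqref{eq:T} and \eqref{eq:Dgamma}, and $\gamma(a_1,a_2)=Da_1(Ga_2)=0$. What is left is $T_2T_1\xi-T_1T_2\xi=0$.

\emph{Step 4: parity.} Decompose $Z\otimes\mathbb C$ into joint generalized eigenspaces $Z_\lambda$ of $(T_1,T_2)$. Since both operators are skew, $g$ pairs $Z_\lambda$ perfectly with $Z_{-\lambda}$. As $d$ is odd, $Z_0\neq0$. On $Z_0$ the two operators are nilpotent and commute, so they have a common null vector. Being real, they have one in $Z$, say $\xi\neq0$.

Then $v=G\xi$ is non-zero and $D_va_1=D_va_2=0$. On the other hand, $(a_1,a_2)=S^{-1}m(u)$, so that
\[
0=(D_vS^{-1})\,m+S^{-1}v\,\tau .
\]
Since $m$ and $\tau$ are pointwise independent, $v=0$. This is a contradiction.
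\end{proof}

\begin{remark}
There is no bound on the orders of $B$ and $S$, and both may depend explicitly on $x$. It would make no difference to require integrability only for the Fourier modes $\eta$, because closedness is a linear and continuous condition on $\eta$.
\end{remark}

\subsection{Non-local slicings}
We now allow both freedoms at once. A corner term of sufficiently high order makes the vector fields in the kernel smoother than the fields themselves. Their flows are then governed by ordinary differential equations in Sobolev spaces, and the reduction along $K$ can be carried out.

\begin{theorem}\label{thm:positive}
Let $F\subset C^\infty(\Gamma,\R^m)$ be open, and let $A[u]$ be any boundary condition of differential order at most $k$, for any $\g$. Take the corner term
\[
B=\delta Y,\qquad Y=\frac12\intc\partial_x^{2k+1}u\cdot\delta u\;\de x .
\]
Then every point of an open dense subset of $F$ has a neighborhood with a slicing $\sigma$ such that each $\sigma_u$ is bijective and each $\beta(\sigma(\eta))$ is exact.
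\end{theorem}

\begin{proof}
See Appendix \ref{app:positive}.
\end{proof}

\begin{remark}
The theorem applies to the example of Section \ref{sec:ads}, and to \eqref{eq:circle} after writing $u$ as a multiple of $x$ plus a periodic function. If $N$ is any orientable manifold, an exponential chart around a given loop reduces the problem to $N=\R^m$, with a corner term defined on that chart.
\end{remark}

\section{Conclusion and Outlook}

We have used the corner Dirac structure to decide the integrability conjecture in three-dimensional gravity. The absence of flux does not imply the existence of an integrable slicing. In the example of Section \ref{sec:ads}, the system is closed, the corner structure is maximal, and its kernel is an involutive distribution of constant rank one. Nevertheless, the kernel has too few first integrals. The Frobenius condition on which \cite{BC08,GSTV26} rely is therefore not sufficient on an infinite-dimensional space of solutions. Corner terms do restore integrability, but in general only at the price of locality.

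Our counterexamples are obtained by imposing non-linear boundary conditions. They do not conflict with the maximal phase spaces on which the conjecture was first tested, and we make no claim about a version restricted to those. We have also not decided whether, in the elliptic case, the differentials of the integrable charges can be dense among all charge variations.

Two further questions arise. The first is whether, for $B=0$, integrable slicings exist exactly when the equations in the kernel have a well-posed Cauchy problem. The second is whether Theorem \ref{thm:positive} extends to the non-radiative sectors of gravity in higher dimensions. Our proof uses a skew-adjoint elliptic operator on the corner fields, which is always available only when the corner is a curve.

\appendix

\section{Useful results on ordinary differential operators}

Let $L$ be a scalar linear differential operator with smooth coefficients on an interval. Its Lagrange concomitant is the unique bidifferential expression $[f,h]_L$ such that
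\[
(Lf)\,h-f\,(L^*h)=\partial_x[f,h]_L .
\]
We recall its classical properties.

\begin{lemma}\label{lem:concomitant}
The following statements hold.
\begin{enumerate}
\item $[f,h]_{L^*}=-[h,f]_L$. In particular, the concomitant is symmetric if $L$ is skew-adjoint, and skew if $L$ is self-adjoint.
\item $[f,h]_{L_1L_2}=[L_2f,h]_{L_1}+[f,L_1^*h]_{L_2}$.
\item If $L$ has order $d\geq1$ and nowhere vanishing leading coefficient, the concomitant is constant on $\ker L\times\ker L^*$ and defines a perfect pairing.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) and (2), both sides have the same derivative, so they agree by uniqueness. In (3), constancy follows from the definition. At any point, the concomitant is a bilinear form in the $(d-1)$-jets of $f$ and $h$. Its matrix is anti-triangular, and its anti-diagonal entries equal the leading coefficient up to sign. It is therefore invertible, and the $(d-1)$-jets parametrize both kernels.
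\end{proof}

\section{Proof of Theorem \ref{thm:positive}}\label{app:positive}

\subsection{A Fredholm family}
Set $p=2k+1$ and $P=DA$, so that $B_u=\partial_x^p$. The operator
\[
L_u(v,\eps)\coloneqq\bigl(\partial_x^pv+P^*\eps,\ \partial_A\eps-Pv\bigr)
\]
is formally skew-adjoint. A pair $z=(v,\eps)$ is a residual symmetry with charge variation $\alpha$ if and only if $L_uz=(\alpha,0)$. In particular, $K_u$ is the projection of $Z_u\coloneqq\ker L_u$ to the first component.

Using Sobolev spaces on $\Gamma$, define
\[
\mathcal H^r=H^r\times H^{r-k},\qquad \mathcal G^r=H^{r-p}\times H^{r-k-1}.
\]
The difference $L_u-\operatorname{diag}(\partial_x^p,\partial_x)$ is bounded from $\mathcal H^r$ to $\mathcal G^{r+1}$ in two situations: for $u\in H^r$ with $r\geq k+1$, since $H^{r-k}$ is then an algebra, and for smooth $u$ and all $r\in\mathbb Z$. In both it depends smoothly on $u$. Hence $L_u\colon\mathcal H^r\to\mathcal G^r$ is Fredholm of index zero, and elements of its kernel lie in $\mathcal H^{r+1}$. If $u$ and $L_uz$ are smooth, so is $z$.

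The function $\dim Z_u$ is upper semicontinuous, so it is locally constant on an open dense subset of $F$. There $\dim K_u$ is lower semicontinuous and locally bounded, so it is locally constant on a smaller open dense subset. Let $u_0$ belong to the latter. Choose $s\geq k+1$ and an $H^s$-ball $\mathcal B$ around $u_0$ whose smooth points lie in $F$ and have the same two dimensions as $u_0$. We shall shrink $\mathcal B$ finitely many times.

Let $\mathcal N$ be a space of smooth functions that pairs perfectly with $Z_{u_0}$. It is a complement of the range of $L_{u_0}$. Let $\mu$ be a projection onto $Z_{u_0}$ given by integration against smooth functions. The operator
\[
\widehat L_u\colon\mathcal H^r\times\mathcal N\to\mathcal G^r\times Z_{u_0},\qquad (z,y)\mapsto(L_uz+y,\ \mu z),
\]
is invertible for $r=s$ and $u=u_0$, hence for $r=s$ and all $u\in\mathcal B$. Being injective of index zero, it is also invertible for $u\in\mathcal B\cap H^r$ with $r\geq s$, and for smooth $u\in\mathcal B$ and all $r\in\mathbb Z$.

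\subsection{The flow of the kernel}
For smooth $u\in\mathcal B$, the map $\mu\colon Z_u\to Z_{u_0}$ is injective, and therefore bijective. The first components $z_c(u)$ of $\widehat L_u^{-1}(0,c)$, with $c\in Z_{u_0}$, thus span $Z_u$. Let $d=\dim K_{u_0}$, and choose a linear map $\lambda\colon H^s\to\R^d$, given by integration against smooth functions, that is bijective on $K_{u_0}$. Selecting $d$ of the $z_c$ and inverting a $d\times d$ matrix, we obtain vector fields $X_1,\dots,X_d$ on $\mathcal B$ that satisfy $\lambda_j(X_i)=\delta_{ij}$ and form a frame of $K$ at smooth points. They have the following properties.
\begin{enumerate}
\item[(a)] For $r\geq s$, the map $X_i\colon\mathcal B\cap H^r\to H^{r+1}$ is smooth. This is the gain of one derivative noted above.
\item[(b)] For smooth $u$, the derivative $DX_i$ extends to a bounded operator on $H^r$ for every $r\in\mathbb Z$, depending smoothly on $u$. Indeed, $D_wz_c$ is the first component of $-\widehat L_u^{-1}((D_wL)z_c,0)$, and $w\mapsto(D_wL)z_c$ is a differential operator with smooth coefficients whose two components have orders at most $2k$ and $k$.
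\item[(c)] The $X_i$ commute. At smooth points $[X_i,X_j]$ lies in $K$ by \eqref{eq:dorfman}, and it is annihilated by $\lambda$, so it vanishes. By density it vanishes on $\mathcal B$.
\end{enumerate}
Let $\Phi_t$, for small $t\in\R^d$, be the joint local flow in $H^s$. It satisfies
\[
\Phi_t(u)=u+\int_0^1\sum_it_iX_i(\Phi_{t't}(u))\,\de t',\qquad \lambda(\Phi_tu)=\lambda(u)+t .
\]
By (a) and induction on $r$, it is smooth in every $H^r$, $r\geq s$, for the same range of $t$. In particular, it preserves smooth fields. At a smooth field, $D\Phi_t$ solves a linear ordinary differential equation whose coefficient is bounded on every $H^r$, by (b). Hence $D\Phi_t$ is invertible on $H^r$ for all $r\in\mathbb Z$, and its transpose is an automorphism of $C^\infty(\Gamma,\R^m)$ that depends smoothly on $(t,u)$.

\subsection{The slicing}
Near $u_0$, set $t(u)=\lambda(u_0-u)$ and $q(u)=\Phi_{t(u)}(u)$. By (c),
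\[
Dq=D\Phi_{t(u)}\circ\Bigl(1-\sum_iX_i(u)\lambda_i\Bigr).
\]
The second factor is the projection onto $\ker\lambda$ along $K_u$, and the first restricts to an automorphism of $\ker\lambda$. For $\eta\in K_{u_0}^\circ$, define
\[
Q_\eta(u)\coloneqq\intc\eta\cdot q(u)\,\de x .
\]
Then $\delta Q_\eta=\eta\circ Dq$ is a smooth covector in $K_u^\circ$. The map $\eta\mapsto\delta Q_\eta|_u$ is a bijection from $K_{u_0}^\circ$ to $K_u^\circ$, with inverse
\[
\alpha\longmapsto\alpha\circ(D\Phi_{t(u)})^{-1}\circ\Bigl(1-\sum_iX_i(u_0)\lambda_i\Bigr).
\]

Finally, let $E=K_{u_0}^\circ\oplus Z_{u_0}$, and for $(\eta,c)\in E$ write
\[
\bigl(\sigma_u(\eta,c),y\bigr)\coloneqq\widehat L_u^{-1}\bigl((\delta Q_\eta,0),c\bigr).
\]
Both $(\delta Q_\eta,0)$ and the range of $L_u$ annihilate $Z_u$, while $\mathcal N$ pairs perfectly with $Z_u$ for $u$ near $u_0$. Hence $y=0$, and $\sigma(\eta,c)$ is a smooth section of $R$ with charge one-form $\delta Q_\eta$. By \eqref{eq:ann}, any $z\in R_u$ has $\beta(z)=\delta Q_\eta|_u$ for exactly one $\eta$, and then $z=\sigma_u(\eta,c)$ exactly for $c=\mu z$. Thus $\sigma_u$ is bijective. \qed

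\end{document}
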